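\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\Fucik}{Fu\v{c}\'{\i}k}

\begin{document}
\begin{center}
{\Large\bf On a resolvent formula for the \Fucik\ curves\\ of the wave operator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
\noindent We give a short proof of the theorems of Gir\~ao and Tehrani on the
periodic-Dirichlet problem for
$$
u_{tt}-u_{ss}=au^+-bu^-+p(s,t,u).
$$
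The two extreme \Fucik\ curves through a nonzero eigenvalue are given by an
explicit formula, in terms of the Rayleigh quotient of the linear operator
$(\Box-b)^{-1}$ on nonnegative functions. They are continuous because the
resolvent is, and monotone by the Cauchy--Schwarz inequality. Neither a Legendre
transform nor a Lyapunov--Schmidt reduction is used. The existence theorems for
sublinear $p$ then follow from Brouwer's fixed point theorem, under weaker
hypotheses than the original ones.

\section{Introduction}

Given a self-adjoint operator $A$ on a real $L^2$ space, write $\Sigma(A)$ for
its \Fucik\ spectrum, that is, for the set of $(a,b)\in\R^2$ such that
\begin{equation}\label{fucik}
Au=au^+-bu^-
\end{equation}
holds for some $u\neq0$ in $D(A)$. Here $u^\pm=\max\{\pm u,0\}$. The role of this
set in asymptotically linear problems goes back to \Fucik~\cite{F} and
Dancer~\cite{D}.

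Gir\~ao and Tehrani~\cite{GT} studied the wave operator $\Box$, whose resolvent
is not compact. Through $(\lambda_k,\lambda_k)$, for each eigenvalue
$\lambda_k\neq0$, they found two curves $\CC_k$ and $\DD_k$ in $\Sigma(\Box)$,
with no spectrum below the first or above the second inside certain large
squares. They also solved the nonhomogeneous equation in these two regions. Their
construction shifts the operator, takes a Legendre transform, shifts again, and
maximizes a nonquadratic quotient along rays in the plane of dual parameters.
The resulting arcs depend on the shifts, and are mapped back and glued together.
For the nonhomogeneous equation they analyze the growth and the second
distributional derivative of a convex conjugate.

The other standard route is reduction. Ben-Naoum, Fabry and Smets~\cite{BFS}
use a Lyapunov--Schmidt decomposition. Castro and Chang~\cite{CC}, whose
applications include a wave equation, fix one parameter in a spectral gap,
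maximize the energy over one spectral subspace, and minimize the reduced
functional over the complementary one. This requires a study of the nonlinear
reduction map and of the differentiability of the reduced functional; see
also~\cite{G} and \cite[Section~4.7]{PS}.

Like Castro and Chang, we fix $b$ in a spectral gap. We then observe that
(\ref{fucik}) reads $(A-b)u=(a-b)u^+$, and take $u^+$ as the unknown. The
outcome is that one half of $\CC_k$ is the graph
\begin{equation}\label{formula}
a=b+\Bigl(\,\max_{w\geq0,\ \|w\|=1}\langle(\Box-b)^{-1}w,w\rangle\Bigr)^{-1},
\end{equation}
where $b$ runs through an interval to the left of $\lambda_k$. The other half is
its mirror image. For $\DD_k$ one takes $b$ to the right of $\lambda_k$ and
replaces the maximum by a minimum. Thus a single quadratic form gives the whole
curve, in the original coordinates and with no parameters to choose. The
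properties of the curve can be read from the formula.

Several ingredients are borrowed. Critical values of a quadratic form on the
nonnegative part of the sphere are known as Pareto eigenvalues (see
Seeger~\cite{Se}). A relation between them and the \Fucik\ spectrum was pointed
out by Holubov\'a and Ne\v{c}esal~\cite{HN}. We have not been able to consult
that paper, and claim no priority for the relation itself. Our contribution is
its use to prove the global theorems of~\cite{GT}. The semicontinuity argument in
Proposition~\ref{att} is the counterpart of the second shift in~\cite{GT}. For
the nonhomogeneous equation we use the truncation device of Schaefer~\cite{Sc}
and the classical combination of monotonicity with compactness on the range of
$\Box$, as in Brezis and Nirenberg~\cite{BN}, Willem~\cite{W}, and Berkovits and
Mustonen~\cite{BM}. No result of these papers is assumed. The proofs need only
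elementary Hilbert space theory and, in the last section, Brouwer's theorem.

Section~2 sets up the problem on the cone, Section~3 constructs the curves, and
Section~4 deals with the nonhomogeneous equation. The four main theorems
of~\cite{GT} are contained in Theorems~\ref{curves} and~\ref{solv}.

\section{An equivalent problem on the positive cone}

Let $\T=\R/(2\pi\Z)$ and $\HH=L^2(]0,\pi[\times\T)$, with inner product
$\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. The functions
$$
\sin(ms)\cos(nt)\quad(m\geq1,\ n\geq0),\qquad \sin(ms)\sin(nt)\quad(m,n\geq1)
$$
form an orthogonal basis of $\HH$. The operator $\Box=\partial_t^2-\partial_s^2$,
with Dirichlet conditions at $s=0,\pi$, is the self-adjoint operator that
multiplies them by $m^2-n^2$. Its distinct eigenvalues are listed increasingly as
$(\lambda_k)_{k\in\Z}$, with $\lambda_0=0$; then $\lambda_1=1$, with
eigenfunction $\sin s$. Let $\mathcal N$ be the kernel of $\Box$, let $\Pi$ be the
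orthogonal projection onto $\mathcal N$, and let $\mathcal R=\mathcal N^\perp$.
Because
\begin{equation}\label{gap}
|m^2-n^2|\geq m+n\qquad\mbox{for }m\neq n,
\end{equation}
the restriction of $\Box$ to $\mathcal R$ has a compact inverse.

Let $\HH^1$ consist of the $H^1$ functions in $\mathcal R$ that vanish at
$s=0,\pi$. A weak solution of $\Box u=h$, for $h\in\HH$, is a function $u=x+y$
with $(x,y)\in\HH^1\times\mathcal N$ and
$$
\langle x_s,\xi_s\rangle-\langle x_t,\xi_t\rangle=\langle h,\xi+\eta\rangle
\qquad\mbox{for all }(\xi,\eta)\in\HH^1\times\mathcal N.
$$
This is equivalent to $u\in D(\Box)$ and $\Box u=h$. Indeed, it suffices to test
with the basis functions, and $D(\Box)\subset\HH^1\oplus\mathcal N$ by
(\ref{gap}). We therefore work with operator equations.

\subsection{A common setting for the two curves}

Fix $k\neq0$ and $\sigma\in\{1,-1\}$. Put $A=\sigma\Box$ and
$\lambda=\sigma\lambda_k$, and let $\mu=\sigma\lambda_{k-\sigma}$ be the
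eigenvalue of $A$ immediately below $\lambda$. Define
$$
Q=\,]\mu,\omega[^2,\qquad\mbox{where}\quad
\omega=\begin{cases}+\infty&\mbox{if }\lambda>0,\\ 0&\mbox{if }\lambda<0.\end{cases}
$$
As $0$ is an eigenvalue, all numbers in $]\mu,\omega[$ have the sign of
$\lambda$. We have $\Sigma(-\Box)=-\Sigma(\Box)$, so the choice $\sigma=1$ will
give $\CC_k$ and the choice $\sigma=-1$ will give $-\DD_k$. Replacing $u$ by $-u$
shows that $\Sigma(A)$ is symmetric about the diagonal $a=b$.

\subsection{Variational formulation for the curve through $(\lambda,\lambda)$}

For $\mu<b<\lambda$ let $G_b=(A-b)^{-1}$. This bounded self-adjoint operator is
compact on $\mathcal R$ and equals $-1/b$ on $\mathcal N$, so $G_b+\Pi/b$ is
compact. The top of its spectrum is $1/(\lambda-b)$. Equation (\ref{fucik}) is
equivalent to
\begin{equation}\label{res}
u=(a-b)\,G_bu^+.
\end{equation}
Set
\begin{equation}\label{sup}
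\rho(b)=\sup_{w\geq0,\ \|w\|=1}\langle G_bw,w\rangle,\qquad
\alpha(b)=b+\frac1{\rho(b)},
\end{equation}
with the convention that $\alpha(b)=+\infty$ if $\rho(b)\leq0$. Since
$\rho(b)\leq1/(\lambda-b)$, we have $\alpha(b)\geq\lambda$. We also put
$\alpha(\lambda)=\lambda$.

\section{Proof of existence of the curves}

We first show that $(\alpha(b),b)$, when it lies in $Q$, is the first point of
$\Sigma(A)$ to the right of $(b,b)$. We then let $b$ vary.

\begin{Prop}\label{att}
Let $\mu<b<\lambda$.
\begin{itemize}
\item[\rm(i)] If $b\leq a<\alpha(b)$, then $(a,b)\notin\Sigma(A)$.
\item[\rm(ii)] If $\alpha(b)<\omega$, then {\rm(\ref{sup})} has a maximizer and
$(\alpha(b),b)\in\Sigma(A)$.
\end{itemize}
\end{Prop}
\begin{proof}
Write $\rho=\rho(b)$.

(i) If $a\geq b$ and $u\neq0$ solves (\ref{res}), then $u^+\neq0$ and
$$
\|u^+\|^2=\langle u,u^+\rangle=(a-b)\langle G_bu^+,u^+\rangle
\leq(a-b)\rho\,\|u^+\|^2.
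$$
Hence $\rho>0$ and $a\geq\alpha(b)$.

(ii) The hypothesis says that $\rho>\theta:=\max\{0,-1/b\}$. The operator
$\theta I-G_b$ is a compact perturbation of $\theta I+\Pi/b\geq0$, so its
quadratic form is weakly sequentially lower semicontinuous. Let $w$ be the weak
limit of a maximizing sequence. Then $w\geq0$, $\|w\|\leq1$ and
$$
(\theta-\rho)\|w\|^2\leq\theta\|w\|^2-\langle G_bw,w\rangle\leq\theta-\rho.
$$
As $\theta-\rho<0$, this forces $\|w\|=1$ and $\langle G_bw,w\rangle=\rho$.

Put $z=\rho w-G_bw$, so that $\langle z,w\rangle=0$. The form
$\rho\|v\|^2-\langle G_bv,v\rangle$ is nonnegative for $v\geq0$ and vanishes at
$w$. Its derivative $2\langle z,\varphi\rangle$ at $w$ in any direction
$\varphi\geq0$ is therefore nonnegative. Thus $z\geq0$, and so $zw=0$ almost
everywhere. It follows that $u:=G_bw=\rho w-z$ has positive part
$u^+=\rho w\neq0$. Hence $u=\rho^{-1}G_bu^+$, which is (\ref{res}) with
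$a=\alpha(b)$.
\end{proof}

\begin{Lem}\label{mono}
The function $\alpha:\,]\mu,\lambda]\to[\lambda,+\infty]$ is continuous. If
$k=1$, it is constant. If $k\neq1$, $\mu<b<c\leq\lambda$ and $\alpha(b)<\omega$,
then $\alpha(c)<\alpha(b)$.
\end{Lem}
\begin{proof}
If $k=1$, testing with $\sin s$ gives $\rho(b)=1/(\lambda-b)$, so
$\alpha\equiv\lambda$.

Let $k\neq1$, that is, $\lambda\neq\sigma$. Continuity on $]\mu,\lambda[$
follows from $|\rho(b)-\rho(c)|\leq\|G_b-G_c\|$. Write $\lambda_k=m^2-n^2$. The
function $m\sin s+\sin(ms)\cos(nt)$ is nonnegative, since
$|\sin(ms)|\leq m\sin s$ on $[0,\pi]$. Its two terms are eigenfunctions of $A$
with eigenvalues $\sigma$ and $\lambda$. Testing with it gives
\begin{equation}\label{test}
\rho(b)\geq\frac{1-\gamma}{\sigma-b}+\frac{\gamma}{\lambda-b}>\frac1{\sigma-b},
\end{equation}
where $\gamma\in\,]0,1[$ does not depend on $b$. As $b\nearrow\lambda$ we get
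$\rho(b)\to+\infty$, so $\alpha$ is continuous at $\lambda$ too.

Now suppose $b<\lambda$ and $\alpha(b)<\omega$, and let $w$ be a maximizer for
$\rho(b)$. Then $w$ is not an eigenfunction of $G_b$. Otherwise, as
$\langle w,\sin s\rangle>0$, its eigenvalue $\rho(b)$ would be $1/(\sigma-b)$,
contrary to (\ref{test}). For $b\leq c<\lambda$ put
$r(c)=\langle G_cw,w\rangle$. The resolvent identity and the Cauchy--Schwarz
inequality give
$$
r'(c)=\|G_cw\|^2\geq r(c)^2,
$$
with strict inequality at $c=b$. So $r$ stays positive, and the derivative of
$c+1/r(c)$ is nonpositive, and negative at $b$. Therefore, for $b<c<\lambda$,
\[
\alpha(\lambda)\leq\alpha(c)\leq c+\frac1{r(c)}<b+\frac1{r(b)}=\alpha(b).
\qedhere
\]
\end{proof}

The squares considered in~\cite{GT} are
$$
\begin{array}{lll}
\check Q_k=\,]\lambda_{k-1},+\infty[^2,\quad&\tilde R_k=\,]0,\lambda_{k+1}[^2
&\quad\mbox{if }\lambda_k>0,\\[1mm]
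\check Q_k=\,]\lambda_{k-1},0[^2,&\tilde R_k=\,]-\infty,\lambda_{k+1}[^2
&\quad\mbox{if }\lambda_k<0.
\end{array}
$$
As there, the region \emph{below} $\CC_k$ is the component of
$\check Q_k\setminus\CC_k$ containing $]\lambda_{k-1},\lambda_k[^2$, and the
region \emph{above} $\DD_k$ is the component of $\tilde R_k\setminus\DD_k$
containing $]\lambda_k,\lambda_{k+1}[^2$.

\begin{Thm}\label{curves}
For each $\lambda_k\neq0$ there are continuous curves $\CC_k\subset\check Q_k$
and $\DD_k\subset\tilde R_k$ that pass through $(\lambda_k,\lambda_k)$ and are
contained in $\Sigma(\Box)$. Each is symmetric about the diagonal, leaves every
compact subset of its square at both ends, and, if $k\neq1$, is the graph of a
strictly decreasing function. No point of $\check Q_k$ below $\CC_k$, and no
point of $\tilde R_k$ above $\DD_k$, belongs to $\Sigma(\Box)$.
\end{Thm}
\begin{proof}
By Lemma~\ref{mono}, the set where $\alpha<\omega$ is an interval
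$J=\,]b_0,\lambda]$, and either $b_0=\mu$ or $\alpha(b)\to\omega$ as
$b\searrow b_0$. Hence
$$
\CC=\{(\alpha(b),b):b\in J\}\cup\{(b,\alpha(b)):b\in J\}
$$
is a continuous symmetric curve in $Q$ through $(\lambda,\lambda)$, which leaves
every compact subset of $Q$ at both ends. If $k\neq1$, it is the graph of the
strictly decreasing function equal to $\alpha$ on $J$ and to $\alpha^{-1}$ on
$\alpha(J)$. Proposition~\ref{att} and the symmetry of $\Sigma(A)$ show that
$\Sigma(A)$ contains $\CC$ and is disjoint from
$$
B=\bigl\{(a,b)\in Q:\ \min\{a,b\}<\lambda,\ \ \max\{a,b\}<\alpha(\min\{a,b\})\bigr\}.
$$

The set $B$ is open and contains $]\mu,\lambda[^2$. It is connected, because each
of its points is joined to the diagonal of $]\mu,\lambda[^2$ by a horizontal or
vertical segment in $B$. Replacing $<$ by $\leq$ in the definition of $B$ gives
$B\cup\CC$, which is thus closed in $Q$. So $B$ is the component of
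$Q\setminus\CC$ containing $]\mu,\lambda[^2$.

For $\sigma=1$ we have $Q=\check Q_k$ and take $\CC_k=\CC$. For $\sigma=-1$ we
have $-Q=\tilde R_k$ and take $\DD_k=-\CC$.
\end{proof}

\begin{Rem}
The proof shows that $B$ is also the component of $Q\setminus\Sigma(A)$
containing $]\mu,\lambda[^2$, and that $\CC$ is its boundary in $Q$. The curves
are therefore determined by the spectrum, and are the same as those
of\/~{\rm\cite{GT}}.
\end{Rem}

\section{Solvability of the asymptotically linear problem}

We turn to the equation
\begin{equation}\label{p}
\Box u=f(s,t,u):=au^+-bu^-+p(s,t,u),
\end{equation}
under the following hypotheses.
\begin{itemize}
\item[(S)] The function $p$ is continuous on $[0,\pi]\times\T\times\R$, and
$p(s,t,u)/u\to0$ as $|u|\to\infty$, uniformly in $(s,t)$.
\item[(M)] For some $\eps>0$ and all $(s,t)$, the function
$u\mapsto\operatorname{sgn}(\lambda_k)f(s,t,u)-\eps u$ is nondecreasing.
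\end{itemize}

\begin{Rem}\label{hyp}
Both existence theorems of\/~{\rm\cite{GT}} assume {\rm(S)} together with
two-sided bounds on the slopes of $f$, one of which implies {\rm(M)}. Below
$\CC_k$, their {\rm(H1)} says that $f-(\lambda_{k-1}+\eps)u$ increases. This
gives {\rm(M)} when $\lambda_k>0$, since then $\lambda_{k-1}\geq0$; when
$\lambda_k<0$, their {\rm(H3)} is {\rm(M)}. Above $\DD_k$, their {\rm(H1$'$)}
says that $f-(\lambda_{k+1}-\eps)u$ decreases. This gives {\rm(M)} when
$\lambda_k<0$, since then $\lambda_{k+1}\leq0$; when $\lambda_k>0$, their
{\rm(H2$'$)} is {\rm(M)}.
\end{Rem}

Enumerate the basis of Section~2. Let $E_j$ be the span of its first $j$
elements and $P_j$ the orthogonal projection onto $E_j$.

\begin{Lem}\label{comp}
Let $g:\HH\to\HH$ be continuous and bounded on bounded sets, and suppose that,
for some $\eps>0$,
$$
|\langle g(u)-g(v),u-v\rangle|\geq\eps\|u-v\|^2\qquad\mbox{for all }u,v\in\HH.
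$$
Suppose that, along a sequence of indices $j\to\infty$, the functions
$u_j\in E_j$ are bounded in $\HH$ and $\Box u_j-P_jg(u_j)\to0$. Then a
subsequence of $(u_j)$ converges in norm to a solution of $\Box u=g(u)$.
\end{Lem}
\begin{proof}
We may assume $u_j\weak u$. The sequence $\Box u_j$ is bounded in $\mathcal R$,
where $\Box$ has a compact inverse, so $(I-\Pi)u_j\to(I-\Pi)u$. Thus
$d_j:=u_j-P_ju\in E_j$ satisfies $d_j\weak0$ and $(I-\Pi)d_j\to0$, and
$$
\langle g(u_j),d_j\rangle=\langle\Box u_j,(I-\Pi)d_j\rangle+o(1)\to0.
$$
Also $\langle g(P_ju),d_j\rangle\to0$, because $g(P_ju)\to g(u)$. Subtracting, we
obtain $\eps\|d_j\|^2\to0$. Hence $u_j\to u$ and $\Box u_j\to g(u)$. As $\Box$ is
closed, $\Box u=g(u)$.
\end{proof}

\begin{Thm}\label{solv}
Let $\lambda_k\neq0$, and let $(a,b)$ lie either in $\check Q_k$ below $\CC_k$ or
in $\tilde R_k$ above $\DD_k$. Under {\rm(S)} and {\rm(M)}, equation
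{\rm(\ref{p})} has a weak solution.
\end{Thm}
\begin{proof}
By (S), for each $\delta>0$ there is a constant $C_\delta$ such that
$|p(s,t,u)|\leq\delta|u|+C_\delta$. So $f$ induces a continuous map of $\HH$ into
itself, bounded on bounded sets, and $\|p(u)\|=o(\|u\|)$ as $\|u\|\to\infty$. By
(M), Lemma~\ref{comp} applies to $g=f$.

The proof of Theorem~\ref{curves} provides a closed segment from $(a,b)$ to a
point $(c,c)$ that misses $\Sigma(\Box)$, and on which both coordinates have the
sign of $\lambda_k$. In particular $c$ is not an eigenvalue, and
$$
T_j(u)=(\Box-c)^{-1}P_j\bigl(f(u)-cu\bigr)
$$
defines a continuous map of $E_j$ into itself. Compose it with the radial
retraction onto the closed ball of radius $j$ in $E_j$. By Brouwer's theorem, a
continuous self-map of this ball has a fixed point. We obtain
$u_j=\tau_jT_j(u_j)$ with $0<\tau_j\leq1$, where $\tau_j=1$ unless $\|u_j\|=j$.
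In other words,
\begin{equation}\label{gal}
\Box u_j=P_j\bigl[(1-\tau_j)cu_j+\tau_jf(u_j)\bigr].
\end{equation}

Suppose that $\|u_j\|\to\infty$. Pass to a subsequence with $\tau_j\to\tau$, and
put
$$
(a',b')=(1-\tau)(c,c)+\tau(a,b),\qquad g(v)=a'v^+-b'v^-.
$$
Dividing (\ref{gal}) by $\|u_j\|$ shows that $v_j=u_j/\|u_j\|$ satisfies
$\Box v_j-P_jg(v_j)\to0$. Since $a'b'>0$, Lemma~\ref{comp} applies to $g$ with
$\eps=\min\{|a'|,|b'|\}$, and gives a solution of $\Box v=g(v)$ with $\|v\|=1$.
This is impossible, because $(a',b')$ lies on the segment.

So $(u_j)$ has a bounded subsequence. Along it $\tau_j=1$ for large $j$, and
Lemma~\ref{comp} with $g=f$ yields a solution of (\ref{p}).
\end{proof}

\end{document}
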